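\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,indentfirst}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\begin{document}
\title{Connectivity keeping trees in triangle-free graphs and bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo, Tian and Wu conjectured that, for a tree $T$ with bipartition $(X,Y)$, every $k$-connected bipartite graph $G$ with $\delta(G)\ge k+\max\{|X|,|Y|\}$ contains a subtree $T'\cong T$ with $\kappa(G-V(T'))\ge k$. Chu, Fujita, Park and Ryu asked whether this holds in all triangle-free graphs.

We prove that, for every tree $T$ and every $k$, such a subtree exists in each $k$-connected triangle-free graph with $\delta(G)\ge k+\alpha(T)$, where $\alpha(T)$ is the independence number of $T$. This settles both problems, with a sharp bound, for all trees in which some matching covers the smaller class. We also prove the bipartite conjecture for every tree and every $k$ when $\kappa(G)=k$.
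\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and terms not defined here follow \cite{Bondy}. We write $\kappa(G)$, $\delta(G)$ and $\alpha(G)$ for the {\it connectivity}, the {\it minimum degree} and the {\it independence number} of a graph $G$, and we call $G$ {\it $k$-connected} when $\kappa(G)\ge k$.

Chartrand, Kaugars and Lick \cite{Chartrand} showed in 1972 that a $k$-connected graph of minimum degree at least $\lfloor\frac{3k}{2}\rfloor$ stays $k$-connected after the deletion of a suitable vertex. Settling a conjecture of Fujita and Kawarabayashi \cite{FK}, Mader \cite{Mader1} showed in 2010 that a path of order $m$ can be deleted once the degree bound is raised by $m-1$. He expected the same for all trees.

\begin{conjecture}[\upshape Mader \cite{Mader1}]\label{Mad}
Let $T$ be a tree of order $m$. If $G$ is $k$-connected and $\delta(G)\ge\lfloor\frac{3k}{2}\rfloor+m-1$, then $G$ has a subtree $T'\cong T$ with $\kappa(G-V(T'))\ge k$.
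\end{conjecture}

The case $k=1$ is due to Diwan and Tholiya \cite{Diwan}, and the cases $k=2,3$ to Hong and Liu \cite{HongLiu}. For arbitrary $k$, Mader \cite{Mader2} obtained a quadratic degree bound, which Liu, Ying and Hong \cite{LYH} reduced to $3k+4m-6$. In bipartite graphs a smaller bound is expected.

\begin{conjecture}[\upshape Luo, Tian and Wu \cite{LTW}]\label{LTW}
Let $T$ be a tree with bipartition $(X,Y)$. If $G$ is a $k$-connected bipartite graph and $\delta(G)\ge k+\max\{|X|,|Y|\}$, then $G$ has a subtree $T'\cong T$ with $\kappa(G-V(T'))\ge k$.
\end{conjecture}

Hong, Wu and Liu verified Conjecture \ref{LTW} for $k\le3$ (see \cite{CFPR}), and Yang and Tian \cite{YT} verified it for paths of odd order. Chu, Fujita, Park and Ryu \cite{CFPR} asked whether it remains true for triangle-free graphs, and they singled out stars as a case of interest. For arbitrary trees they gave the following bounds.

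\begin{theorem}[\upshape Chu, Fujita, Park and Ryu \cite{CFPR}]\label{CFPR}
Let $T$ be a tree of order $m$ with bipartition $(X,Y)$. A $k$-connected graph $G$ has a subtree $T'\cong T$ with $\kappa(G-V(T'))\ge k$ if $G$ is triangle-free and $\delta(G)\ge 2k+3m-4$, or if $G$ is bipartite and $\delta(G)\ge 2k+2m+\max\{|X|,|Y|\}-3$.
\end{theorem}

More precise results are available for paths and for the trees $P_m^+(i)$, which arise by attaching a leaf to the $i$th vertex of a path of order $m-1$. Bounds within one of the optimum were found by Fujita \cite{Fujita} for paths and by Ma, Liu, Zhang and Hong \cite{MLZH1} for $P_m^+(i)$. The latter authors then closed the gap.

\begin{theorem}[\upshape Ma, Liu, Zhang and Hong \cite{MLZH2}]\label{MLZH}
Let $(X,Y)$ be the bipartition of $P_m^+(i)$. If $G$ is a $k$-connected triangle-free graph and $\delta(G)\ge k+\max\{|X|,|Y|\}$, then $G$ has a subtree $T'\cong P_m^+(i)$ with $\kappa(G-V(T'))\ge k$.
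\end{theorem}

Our first result extends Theorem \ref{MLZH} to all trees.

\begin{theorem}\label{tri}
Let $k$ be a positive integer and let $T$ be a tree. Every $k$-connected triangle-free graph $G$ with $\delta(G)\ge k+\alpha(T)$ contains a subtree $T'\cong T$ with $\kappa(G-V(T'))\ge k$. When $\kappa(G)=k$, such a subtree exists in every fragment of $G$.
\end{theorem}

A tree of order $m\ge2$ has $\alpha(T)\le m-1$, so both bounds in Theorem \ref{CFPR} can be lowered to $k+m-1$. By K\H{o}nig's theorem, $\alpha(T)=\max\{|X|,|Y|\}$ exactly when some matching of $T$ covers the smaller class. Examples are the spiders (in particular stars and the trees $P_m^+(i)$), the trees with a perfect matching, and the trees whose leaves all lie in one class. For all trees with this property, Theorem \ref{tri} proves Conjecture \ref{LTW} and answers the question of \cite{CFPR}. Its bound is then sharp, as $K_{d,d}$ with $d=k+\alpha(T)-1$ shows.

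Our second result gives the bound of Conjecture \ref{LTW} for every tree, provided that $k$ is the connectivity of the graph.

\begin{theorem}\label{bip}
Let $k$ be a positive integer and let $T$ be a tree with bipartition $(X,Y)$. If $G$ is a bipartite graph with $\kappa(G)=k$ and $\delta(G)\ge k+\max\{|X|,|Y|\}$, then every fragment of $G$ contains a subtree $T'\cong T$ with $\kappa(G-V(T'))\ge k$.
\end{theorem}

This bound is sharp whenever $|X|=|Y|=t$. To see this, glue three copies of $K_{k+t-1,k+t-1}$ along a set $S$ of $k$ vertices from one side. The resulting graph $G$ has connectivity $k$. Every copy $T'$ of $T$ meets $S$, and $S\setminus V(T')$ separates $G-V(T')$.

We do not prove Conjecture \ref{LTW} in full. The two theorems leave uncovered the case in which both $\kappa(G)>k$ and $\alpha(T)>\max\{|X|,|Y|\}$.

The proofs build on several earlier ideas. Working inside a fragment goes back to Mader \cite{Mader1}, and our form of this reduction follows \cite{MLZH2}. Clay and Jord\'an \cite{CJ} embedded trees backwards along a maximum adjacency ordering \cite{NI} in order to delete their {\it edges}. We use the same direction, with different embedding rules. Enlarging the retained part of the graph along a shortest path appears in \cite{HongLiu}, and describing connectivity by generic vectors is classical, see \cite{LLW}. The main new ingredient is an induction over graphs whose vertices carry subspaces (Lemma \ref{frame}).

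Section \ref{pre} fixes the notation and states Proposition \ref{main}, which reduces the case $\kappa(G)=k$ to an embedding problem. Theorems \ref{tri} and \ref{bip} are deduced from it in Sections \ref{sectri} and \ref{secbip}. The proposition itself is proved in Section \ref{secmain}.

\section{Preliminaries}\label{pre}

For $Z\subseteq V(G)$, let $N_G(Z)$ be the set of vertices outside $Z$ that have a neighbor in $Z$. We write $|G|=|V(G)|$, and in set operations a subgraph stands for its vertex set. For a statement $\mathcal A$, the symbol $[\mathcal A]$ equals $1$ if $\mathcal A$ holds and $0$ if not.

A {\it separation} of $G$ is a partition $(A_1,S,A_2)$ of $V(G)$ in which $A_1$ and $A_2$ are nonempty and no edge joins them. If $|S|=\kappa(G)$, then $A_1$ and $A_2$ are {\it fragments}. Adjacent vertices of a triangle-free graph have disjoint neighborhoods, which gives our first lemma.

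\begin{lemma}\label{size}
Let $(A_1,S,A_2)$ be a separation of a triangle-free graph $G$. If $G[A_i]$ has an edge, and in particular if $\delta(G)>|S|$, then $|A_i|\ge 2\delta(G)-|S|$.
\end{lemma}

\begin{lemma}\label{cross}
Let $(A_1,S,A_2)$ and $(B_1,S',B_2)$ be separations of $G$ with $A_i\not\subseteq S'$ and $B_i\not\subseteq S$ for $i=1,2$. After possibly exchanging $B_1$ and $B_2$, both $A_1\cap B_1$ and $A_2\cap B_2$ are nonempty. The sets $S_i=(S\cap B_i)\cup(S\cap S')\cup(S'\cap A_i)$ satisfy $N_G(A_i\cap B_i)\subseteq S_i$ and $|S_1|+|S_2|=|S|+|S'|$.
\end{lemma}
\begin{proof}
Each $A_i$ meets some $B_j$, and each $B_j$ meets some $A_i$. The first assertion follows because a spanning subgraph of $K_{2,2}$ without isolated vertices has a perfect matching. The rest is immediate.
\end{proof}

The next lemma appears in \cite{MLZH2}. We include a short proof.

\begin{lemma}\label{edge}
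Let $k\ge1$ and let $G$ be a $(k+1)$-connected triangle-free graph. Every vertex $u$ has a neighbor $w$ with $\kappa(G-\{u,w\})\ge k$.
\end{lemma}
\begin{proof}
Suppose that $u$ has no such neighbor. Call a separation $(A_1,S,A_2)$ {\it special} if $|S|=k+1$ and $S$ contains $u$ and a neighbor of $u$. Since $|G|\ge2k+2$, each neighbor of $u$ lies in the middle set of a special separation. In a special separation no vertex is adjacent to all of $S$. Hence each $G[A_i]$ has an edge, and $|A_i|\ge k+1$ by Lemma \ref{size}.

Choose a special separation $(A_1,S,A_2)$ with $|A_1|$ minimum. As $G$ is $(k+1)$-connected, $u$ has a neighbor $w\in A_1$. Let $(B_1,S',B_2)$ be special with $w\in S'$. Since $u\in S\cap S'$, Lemma \ref{cross} applies, and it gives $|S_1|=|S_2|=k+1$. Now $u,w\in S_1$, so $A_1\cap B_1\subsetneq A_1$ is a side of a special separation, a contradiction.
\end{proof}

\begin{definition}
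Let $v_1,\dots,v_n$ be an ordering of the vertices of a graph $H$, and give each vertex $v$ an integer weight $\omega(v)\le0$. Put
\[
c_i(v)=\omega(v)+|N_H(v)\cap\{v_1,\dots,v_{i-1}\}|.
\]
The weighted ordering is a {\rm $t$-ordering} if $c_n(v_n)\ge t$ and
\begin{equation}\label{MA}
c_i(v_i)\ge0\quad\text{and}\quad c_i(v_i)\ge c_i(v_j)\qquad\text{for all }1\le i\le j\le n.
\end{equation}
A subgraph $T'$ of $H$ {\rm fits} the ordering if each $v_i\notin T'$ has at most $c_i(v_i)$ neighbors in $T'\cap\{v_1,\dots,v_{i-1}\}$.
\end{definition}

We shall often use that $c_i(v)=c_{i+1}(v)-[vv_i\in E(H)]$ and $c_1(v)\le0$.

\begin{definition}\label{adm}
A tree $T$ is {\rm $t$-admissible} in a graph $G$ if
\begin{enumerate}[label=(\roman*)]
\item $|T|\le 2t$;
\item every vertex of $G$ has at most $t$ neighbors in every copy of $T$ in $G$;
\item for every $t$-ordering of an induced subgraph $H$ of $G$, some copy of $T$ in $H$ fits the ordering.
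\end{enumerate}
\end{definition}

\begin{proposition}\label{main}
Let $k,t$ be positive integers, and let $G$ be a triangle-free graph with $\kappa(G)=k$ and $\delta(G)\ge k+t$. If $T$ is $t$-admissible in $G$, then every fragment of $G$ contains a subtree $T'\cong T$ with $\kappa(G-V(T'))\ge k$.
\end{proposition}

Such a graph $G$ is not complete, so it has a fragment.

\section{Proof of Theorem \ref{tri}}\label{sectri}

Let $t=\alpha(T)$. By K\H{o}nig's theorem, the edges of a maximum matching and the uncovered vertices divide $V(T)$ into exactly $t$ {\it parts}, each a single vertex or a pair of adjacent vertices.

\subsection{The case of $\kappa(G)=k$}\label{trik}

By Proposition \ref{main}, it suffices to show that $T$ is $t$-admissible in $G$. A vertex of $G$ has at most one neighbor in each part of a copy of $T$, so (i) and (ii) of Definition \ref{adm} hold. To prove (iii), let $v_1,\dots,v_n$ be a $t$-ordering of an induced subgraph $H$.

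Root $T$ anywhere. In a part of size two, we call the child the {\it mate} of its parent. We embed $T$ in Steps $n,n-1,\dots$, where Step $n$ maps the root to $v_n$. The embedded vertices always form a subtree containing the root, and we identify them with their images. An embedded vertex is {\it active} if it has an unembedded child, and {\it open} if it has an unembedded mate. Let $o(u)$ be the number of open vertices in $N_H(u)$, and let $r$ be the number of parts not yet completely embedded. We stop when $r=0$. After Step $i$ we shall have
\begin{equation}\label{inv}
c_i(u)\ge r\ \text{ for all open }u,\qquad c_i(u)\ge r-o(u)\ \text{ for all active }u.
\end{equation}
This holds for $i=n$. By taking an open vertex if there is one, we deduce from \eqref{inv} that
\begin{equation}\label{holder}
\text{if }r>0,\text{ then }c_i(u)\ge r\text{ for some active vertex }u.
\end{equation}

We now describe Step $i<n$, writing $r>0$ for the value at its start. By \eqref{holder} for $i+1$ and \eqref{MA}, we have $c_i(v_i)\ge r-1$.

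\medskip
{\bf Case 1.} $v_i$ has no active neighbor.

We {\it skip} $v_i$. Then \eqref{inv} persists, and $c_i(v_i)\ge r$ by \eqref{holder} and \eqref{MA}.

\medskip
{\bf Case 2.} $v_i$ has an open neighbor $u$.

Map the mate of $u$ to $v_i$. This lowers $r$ by one. An old active vertex adjacent to $u$ is not adjacent to $v_i$, so neither side of its second inequality in \eqref{inv} changes. In every other old inequality the right side drops by one. As $c_i(v_i)\ge r-1$, the invariant \eqref{inv} persists.

\medskip
{\bf Case 3.} $v_i$ has an active neighbor but no open neighbor.

Map an unembedded child $z$ of an active neighbor to $v_i$. If $\{z\}$ is a part, then $r$ drops by one and \eqref{inv} persists. So assume that $z$ has a mate. If $c_i(v_i)\ge r$, we leave $v_i$ open. Then $o(u)$ rises by one for each active neighbor $u$ of $v_i$, and \eqref{inv} persists again.

It remains to treat $c_i(v_i)=r-1$. We claim that $v_{i+1}$ was skipped in Step $i+1$. It is not open, since an open vertex would give $c_i(v_i)\ge r$ by \eqref{inv} and \eqref{MA}. Suppose that Step $i+1$ completed a part. If $i+1=n$, then $r=t-1$ and $c_i(v_i)\ge c_i(v_n)\ge r$, which is false. If $i+1<n$, then \eqref{holder} gives a vertex $u\in\{v_{i+2},\dots,v_n\}$ with $c_{i+2}(u)\ge r+1$. Since $c_i(u)\le r-1$, it is adjacent to both $v_{i+1}$ and $v_i$. Moreover,
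\[
c_{i+1}(v_{i+1})\ge c_{i+1}(u)\ge r>c_i(v_i)\ge c_i(v_{i+1}),
\]
so $v_iv_{i+1}$ is an edge. This triangle proves the claim.

By Case 1 we now have $c_{i+1}(v_{i+1})\ge r$, while $c_i(v_{i+1})\le r-1$ by \eqref{MA}. Hence $v_iv_{i+1}\in E(H)$ and $c_i(v_{i+1})=r-1$. Map the mate of $z$ to $v_{i+1}$. Then $r$ drops by one and \eqref{inv} persists.

\medskip
Since $c_1\le0$, statement \eqref{holder} shows that we reach $r=0$ no later than Step $1$. Let $T'$ be the resulting copy of $T$, and let $v_i\notin T'$ be preceded by a vertex of $T'$. Then Step $i$ fell under Case 1, so $c_i(v_i)\ge r$ for the value of $r$ at that step. The vertices of $T'$ preceding $v_i$ belong to the $r$ parts that were then incomplete, and $v_i$ has at most one neighbor in each. Thus $T'$ fits the ordering.\hfill$\qed$

\subsection{Completion of the proof}

We use induction on $|T|$, for all $k$ simultaneously. By Subsection \ref{trik}, we may assume that $\kappa(G)\ge k+1$. If $|T|=1$, any vertex can be deleted, and if $|T|=2$, Lemma \ref{edge} applies. So let $|T|\ge3$.

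Contracting the parts of $T$ gives a tree with $t\ge2$ vertices. Hence some part $B$ is joined to the rest of $T$ by exactly one edge $xy$, where $y\in B$. The tree $T_0=T-B$ is covered by $t-1$ parts, so $\delta(G)\ge(k+1)+\alpha(T_0)$. By induction, $G$ contains a copy $T_0'$ of $T_0$ such that $G_0=G-V(T_0')$ is $(k+1)$-connected.

The image of $x$ has at most $t-1$ neighbors in $T_0'$, so it has a neighbor $u$ in $G_0$. Map $y$ to $u$. If $|B|=1$, we are done, since $\kappa(G_0-u)\ge k$. If $|B|=2$, map the other vertex of $B$ to a neighbor $w$ of $u$ with $\kappa(G_0-\{u,w\})\ge k$, as provided by Lemma \ref{edge}.\hfill$\qed$

\section{Proof of Theorem \ref{bip}}\label{secbip}

Let $t=\max\{|X|,|Y|\}$.

\subsection{The case of $|X|=|Y|$}\label{bal}

We again show that $T$ is $t$-admissible in $G$. Conditions (i) and (ii) are clear. If $t\ge2$, each class of $T$ contains a leaf, because $T$ has fewer than $2t$ edges. Repeatedly deleting one leaf from each class, we obtain numberings $X=\{x_1,\dots,x_t\}$ and $Y=\{y_1,\dots,y_t\}$ with the following property. When $T$ is rooted at $x_1$, the parent of $y_1$ is $x_1$, and each vertex of index at least two has a parent of smaller index.

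Let $v_1,\dots,v_n$ be a $t$-ordering of an induced subgraph $H$ of $G$. Step $n$ maps $x_1$ to $v_n$. Call a vertex $z$ of $T$ {\it ready} if it is unembedded and its parent is embedded, and let $u_z$ be the image of that parent. In Step $i<n$, consider the ready vertices $z$ with $u_zv_i\in E(H)$. They lie in one class of $T$, since $H$ is bipartite. Map the one of smallest index to $v_i$, and skip $v_i$ if there is none.

Let $e(z)$ count the embedded vertices in the class of $z$ whose index is smaller than that of $z$. We claim that after Step $i$,
\begin{equation}\label{invb}
c_i(u_z)\ge t-e(z)\qquad\text{for every ready vertex }z.
\end{equation}
This holds for $i=n$. Consider Step $i<n$, and let $p$ be the smallest index of a vertex that is unembedded at its start. Every unembedded vertex $z_0$ of index $p$ is then ready, with $e(z_0)=p-1$. So \eqref{MA} gives
\begin{equation}\label{topb}
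c_i(v_i)\ge c_i(u_{z_0})\ge t-p+1-[u_{z_0}v_i\in E(H)].
\end{equation}

Let $z$ be ready after Step $i$. Suppose first that $z$ was ready before it. If $c_i(u_z)<c_{i+1}(u_z)$, then $v_i$ received a vertex of smaller index from the class of $z$. So $e(z)$ rose by one, and \eqref{invb} holds.

Suppose next that $u_z=v_i$. Then the index of $z$ exceeds $p$. If the vertex of index $p$ in the class of $z$ is embedded, then $e(z)\ge p$, and \eqref{topb} gives \eqref{invb}. Otherwise take that vertex as $z_0$. Now $u_{z_0}$ and $v_i$ lie on the same side of $H$, so $c_i(v_i)\ge t-p+1\ge t-e(z)$. This proves the claim.

As $c_1\le0$ and $e(z)\le t-1$, no vertex is ready after Step $1$. So we obtain a copy $T'$ of $T$. If $v_i\notin T'$ is preceded by a vertex of $T'$, then $v_i$ was skipped and $c_i(v_i)\ge t-p+1$ by \eqref{topb}. Its earlier neighbors in $T'$ lie in one class and have index at least $p$, so there are at most $t-p+1$ of them. Thus $T'$ fits the ordering, and Proposition \ref{main} applies.\hfill$\qed$

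\subsection{Completion of the proof}

Attach leaves to a vertex in the larger class of $T$ until both classes have $t$ vertices. By Subsection \ref{bal}, any given fragment contains a copy $T^+$ of the enlarged tree with $\kappa(G-V(T^+))\ge k$. Let $T'\subseteq T^+$ be a copy of $T$. Each vertex of $T^+\setminus T'$ has at least $k$ neighbors outside $T^+$, and adding a vertex with at least $k$ neighbors preserves $k$-connectivity. Hence $\kappa(G-V(T'))\ge k$.\hfill$\qed$

\section{Proof of Proposition \ref{main}}\label{secmain}

Let $G,T,k,t$ be as in the proposition.

\subsection{Reduction to frames}

We replace the neighbors that a vertex has outside a subgraph by a subspace.

\begin{definition}
A {\rm frame} $(H,L)$ consists of a nonempty induced subgraph $H$ of $G$ and subspaces $L_v$, $v\in V(H)$, of a $k$-dimensional real vector space. Writing $L_Z=\sum_{v\in Z}L_v$, we require that
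\begin{enumerate}[label={\upshape(F\arabic*)}]
\item $d_H(v)+\dim L_v\ge k+t$ for every $v\in V(H)$;
\item $|N_H(Z)|+\dim L_Z\ge k$ for every nonempty $Z\subseteq V(H)$.
\end{enumerate}
A copy $T'$ of $T$ in $H$ is {\rm removable} if
\begin{equation}\label{rem}
|N_H(Z)\setminus T'|+\dim L_Z\ge k\qquad\text{for every nonempty }Z\subseteq V(H)\setminus T'.
\end{equation}
\end{definition}

\begin{lemma}\label{frame}
Every frame has a removable copy of $T$.
\end{lemma}

We first deduce the proposition. Let $(A_1,S,A_2)$ be a separation of $G$ with $|S|=k$. For $v\in A_1$, let $L_v\subseteq\mathbb R^S$ be spanned by the unit vectors of the neighbors of $v$ in $S$. This makes $G[A_1]$ a frame, since the left side of (F2) is $|N_G(Z)|$. Let $T'$ be a removable copy, and put $G'=G-V(T')$ and $A_1'=A_1\setminus T'$. Every nonempty subset of $A_1'$ or of $A_2$ has at least $k$ neighbors in $G'$.

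Lemma \ref{size} gives $|A_1|,|A_2|\ge k+2t$, so $|A_1'|\ge k$. Also $\delta(G')\ge k$ by Definition \ref{adm}(ii). Suppose that $G'$ has a separation $(B_1,S',B_2)$ with $|S'|<k$. Then $|B_1|,|B_2|>k$ by Lemma \ref{size}. Applying Lemma \ref{cross} to it and $(A_1',S,A_2)$ gives $2k\le|S_1|+|S_2|=|S|+|S'|<2k$, a contradiction. Hence $\kappa(G')\ge k$.

\subsection{A smallest counterexample}

Suppose that Lemma \ref{frame} fails, and let $(H,L)$ be a counterexample with $|H|$ minimum. Write $V=V(H)$ and $N=N_H$. We shall use that a real vector space is not a finite union of proper subspaces.

\begin{claim}\label{notfull}
$\dim L_v<k$ for every $v\in V$.
\end{claim}
\begin{proof}
Suppose not, and put $\omega(v)=\dim L_v-k$. Choose $v_1,v_2,\dots$ successively, with $v_i$ maximizing $c_i$ among the unchosen vertices, for as long as this maximum is nonnegative. The set $W$ of chosen vertices is nonempty. Each $v_i$ has exactly $c_i(v_i)+k-\dim L_{v_i}$ earlier neighbors.

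If $W=V$, we have a $t$-ordering by (F1). Let $T'$ be a copy of $T$ that fits it. The first vertex $v_i$ of a nonempty set $Z\subseteq V\setminus T'$ has at least $k-\dim L_{v_i}$ earlier neighbors outside $T'$. So \eqref{rem} holds, a contradiction.

Hence $H'=H-W$ is nonempty. Choose vectors $w_x$, $x\in W$, one at a time, each outside all proper subspaces spanned by a space $L_Z$ and some of the earlier vectors. For $v\notin W$, let $L'_v=L_v+\langle w_x:x\in N(v)\cap W\rangle$. Then
\[
\dim L'_Z=\min\{k,\ \dim L_Z+|N(Z)\cap W|\}\qquad\text{for }Z\subseteq V\setminus W.
\]
Thus $(H',L')$ satisfies (F2). It satisfies (F1) because $\dim L_v+|N(v)\cap W|<k$ for all $v\notin W$. By minimality it has a removable copy $T'$. The displayed formula gives \eqref{rem} in $(H,L)$ for sets disjoint from $W$. For a set meeting $W$, its first vertex in $W$ gives \eqref{rem} as above. This is again a contradiction.
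\end{proof}

Let $K$ be one of the spaces $L_v$ of largest dimension. Call a vertex $v$ a {\it source} if $L_v=K$, and an {\it exit} if $L_v\not\subseteq K$. By (F2) and Claim \ref{notfull}, every component of $H$ contains an exit. Let $Q=q_0q_1\cdots q_s$ be a shortest path from a source $q_0$ to an exit $q_s$, chosen among all such paths with $\sum_l\dim L_{q_l}$ maximum. Then $s\ge1$ and $Q$ is induced. Fix $a\in K$ such that $a\in L_v$ only if $v$ is a source, and write $\widehat L_Z=L_Z+\langle a\rangle$.

\begin{claim}\label{path}
If $v\in V$ has at least two neighbors on $Q$, then it has exactly two, of the form $q_{l-1},q_{l+1}$. In this case $L_v\subsetneq K$, $a\notin L_v$ and $\dim L_v\le\dim L_{q_l}$.
\end{claim}
\begin{proof}
The first assertion holds because $Q$ is shortest and $H$ is triangle-free. Replacing $q_l$ by $v$ gives a shortest path from a source to an exit. Its inner vertex $v$ is therefore neither a source nor an exit, and the inequality follows from the choice of $Q$.
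\end{proof}

For $-1\le l\le s$ and a nonempty set $Z\subseteq V\setminus\{q_0,\dots,q_l\}$, define
\[
g_l(Z)=|N(Z)\setminus\{q_0,\dots,q_l\}|+\dim\widehat L_Z.
\]
By (F2), $g_{-1}(Z)\ge k$ for all $Z$.

\begin{claim}\label{ear}
$g_s(Z)<k$ for some nonempty $Z\subseteq V\setminus Q$.
\end{claim}
\begin{proof}
Suppose not. The graph $H'=H-V(Q)$ is nonempty, since $d_H(q_0)\ge t+1\ge2$. Fix $a'\in L_{q_s}\setminus K$. No space $L_v$ contains both $a$ and $a'$. Choose distinct vectors $w_0,\dots,w_s$ of the form $a'+\mu a$, $\mu\in\mathbb R$, such that $w_l\in L_Z$ only if $a,a'\in L_Z$. This excludes at most one value of $\mu$ for each $Z\subseteq V$. For $v\notin Q$, put $L'_v=L_v+\langle w_l:q_l\in N(v)\rangle$.

By Claim \ref{path}, $\dim L'_v=\dim L_v+|N(v)\cap Q|$, so $(H',L')$ satisfies (F1). Condition (F2) is unchanged for sets with no neighbor on $Q$. Any other $Z\subseteq V\setminus Q$ has $\dim L'_Z\ge\dim\widehat L_Z$, and (F2) follows from $g_s(Z)\ge k$. So $(H',L')$ has a removable copy $T'$.

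We verify \eqref{rem} in $(H,L)$. Let $\emptyset\ne Z\subseteq V\setminus T'$ and $j=|N(Z)\cap Q|$. If $Z$ meets $Q$, then it contains at least $2-j$ of the two ends of $Q$, and hence
\begin{equation}\label{ends}
\dim(L_Z+\langle a,a'\rangle)\le\dim L_Z+j.
\end{equation}
Thus $\dim L'_{Z\setminus Q}\le\dim L_Z+j$, whether or not $Z$ meets $Q$. If $Z\not\subseteq Q$, then \eqref{rem} for $Z$ follows from \eqref{rem} for $Z\setminus Q$ in $(H',L')$. If $Z\subseteq Q$, take $z\in Z$. Claim \ref{path} and \eqref{ends} give
\[
\dim L_z+|N(z)\cap Q|\le\dim(L_z+\langle a,a'\rangle)\le\dim L_Z+j.
\]
By (F1) and Definition \ref{adm}(ii), $z$ then has at least $k-\dim L_Z-j$ neighbors outside $Q\cup T'$. So $T'$ is removable in $(H,L)$, a contradiction.
\end{proof}

\subsection{Completion of the proof}

Let $i\ge0$ be the least index for which $g_i$ takes a value below $k$, and put $P=\{q_0,\dots,q_i\}$. Then $g_{i-1}\ge k$ and $g_i\ge k-1$ on their domains. Call a nonempty set $F\subseteq V\setminus P$ {\it critical} if $g_i(F)=k-1$. Every critical set is adjacent to $q_i$.

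Call $q_l\in N(Z)\cap P$ a {\it redundant neighbor} of $Z$ if $a\in L_Z$ or if $N(Z)$ contains one of $q_0,\dots,q_{l-1}$. The vertex $q_i$ is a redundant neighbor of every critical set $F$, since otherwise $|N(F)|+\dim L_F=k-1$. Let $b(F)$ be the least index of a redundant neighbor of $F$. Fix a critical set $F$ with $b=b(F)$ maximum, and put $C=N(F)\setminus P$. Then
\begin{equation}\label{crit}
|C|+\dim\widehat L_F=k-1.
\end{equation}

For $Y\subseteq V$, let $p(Y)=|N(Y)\cap P|$ and
\[
\lambda(Y)=\begin{cases}\dim L_Y+p(Y)&\text{if }p(Y)\le1,\\ \dim\widehat L_Y+1&\text{if }p(Y)\ge2.\end{cases}
\]
Claim \ref{path} gives $\lambda(v)=\dim L_v+p(v)$ for every vertex $v$. We also have
\begin{equation}\label{lam}
\lambda(Y)\le\dim\widehat L_Y+1,\text{ with equality only if $Y$ has a redundant neighbor.}
\end{equation}

We turn $H[F]$ into a frame. The space $\widehat L_F\oplus\mathbb R^C\oplus\mathbb Re$, where $e$ is a new vector, has dimension $k$ by \eqref{crit}. Let $w_x$ be the unit vector of $x$ for $x\in C$, and let $w_{q_l}=e+la$ for $q_l\in P$. For $v\in F$, put $L'_v=L_v+\langle w_x:x\in N(v)\setminus F\rangle$. Then
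\[
\dim L'_Y=|N(Y)\cap C|+\lambda(Y)\qquad\text{for }Y\subseteq F.
\]
So (F1) holds for $(H[F],L')$. The left side of (F2) becomes $|N(Y)\setminus P|+\lambda(Y)$. This equals $|N(Y)|+\dim L_Y$ if $p(Y)\le1$ and $g_i(Y)+1$ otherwise, so (F2) holds too. By minimality, $H[F]$ contains a copy $T'$ of $T$ such that
\begin{equation}\label{inner}
|N(Y)\setminus(P\cup T')|+\lambda(Y)\ge k\qquad\text{for every nonempty }Y\subseteq F\setminus T'.
\end{equation}

As $T'$ is not removable in $(H,L)$, there is a nonempty set $Z\subseteq V\setminus T'$ such that $S=N(Z)\setminus T'$ satisfies $|S|+\dim L_Z\le k-1$. Put $j=|S\cap P|$ and $\sigma=j-[a\notin L_Z]$. Then
\begin{equation}\label{bad}
|S|+\dim L_Z=|S\setminus P|+\dim\widehat L_Z+\sigma\le k-1.
\end{equation}

\begin{claim}\label{sigma}
If $Z$ meets $P$, then $\sigma\ge0$. If moreover $\sigma=0$, then $Z\cap P=\{q_h,\dots,q_i\}$ for some $h$, and either $h=0$, or $j=1$ and $a\notin L_Z$.
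\end{claim}
\begin{proof}
If $j=0$, then $P\subseteq Z$, so $a\in L_Z$ and $\sigma=0$. If $j\ge1$, then $\sigma\ge0$, and equality means that $j=1$ and $a\notin L_Z$. In that case $q_0\notin Z$. Let $q_h$ be the first vertex of $Z$ on $P$. Then $S\cap P=\{q_{h-1}\}$, so $q_h,\dots,q_i\in Z$.
\end{proof}

\begin{claim}\label{disjoint}
$Z\cap F=\emptyset$.
\end{claim}
\begin{proof}
Suppose that $Y=Z\cap F$ is nonempty. Apply \eqref{inner} to $Y$, and apply $g_{i-1}\ge k$ to $(Z\cup F)\setminus\{q_0,\dots,q_{i-1}\}$. This gives
\begin{align*}
k&\le|S\cap(F\cup C)|+|Z\cap C|+\lambda(Y),\\
k&\le|S\setminus(F\cup C\cup P)|+|C\setminus Z|+[q_i\notin Z]+\dim(L_Z+\widehat L_F).
\end{align*}
Let $D=\lambda(Y)-\dim(L_Z\cap\widehat L_F)$. Adding the two inequalities and using \eqref{crit} and \eqref{bad}, we obtain
\[
D\ge j+1+[q_i\in Z].
\]
On the other hand, $L_Y\subseteq L_Z\cap\widehat L_F$ gives $D\le\min\{p(Y),2\}$. If $a\in L_Z$, then $\widehat L_Y\subseteq L_Z\cap\widehat L_F$, and so $D\le1$ by \eqref{lam}.

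In particular $p(Y)\ge1$. If $j=0$, this forces $P\subseteq Z$, and then $2\le D\le1$. Hence $j=1$, $q_i\notin Z$, $a\notin L_Z$ and $p(Y)\ge2$. But then $Z$ meets $P$ and $\sigma=0$, so Claim \ref{sigma} gives $q_i\in Z$, a contradiction.
\end{proof}

Put $\tau=|S\cap F|-|Z\cap C|$.

\begin{claim}\label{tau}
We have $\tau\ge0$. If $\tau=0$ and $q_b,\dots,q_i\in Z$, then $C\subseteq Z$, and every $u\in F$ has a redundant neighbor and satisfies $\widehat L_u=\widehat L_F$.
\end{claim}
\begin{proof}
Suppose first that $Y=F\setminus(T'\cup S)$ is nonempty. It has no neighbor in $Z$, so \eqref{inner} gives $k\le\tau+|C|+\lambda(Y)$. By \eqref{crit} and \eqref{lam}, $\tau\ge0$. Equality requires a redundant neighbor $q_l$ of $Y$. This is also a redundant neighbor of $F$, so $l\ge b$, while $q_l\notin Z$. Thus the hypothesis of the second assertion fails in this case.

Suppose next that $S\cap F=F\setminus T'$. Let $u\in F$. By (F1) for $(H[F],L')$, it has a neighbor $u'\in F$. Since $H$ is triangle-free, (F1), \eqref{crit} and \eqref{lam} give
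\[
|F|+|C|\ge 2(k+t)-\lambda(u)-\lambda(u')\ge 2t+2|C|.
\]
As $|T|\le2t$, we get $|S\cap F|\ge|C|$, so $\tau\ge0$. If $\tau=0$, then $C\subseteq Z$ and $\lambda(u)=\dim\widehat L_F+1$. The rest follows from \eqref{lam}.
\end{proof}

\begin{claim}\label{equal}
We have $\sigma=\tau=0$, and $Z\cap P=\{q_h,\dots,q_i\}$ for some $h\le b$.
\end{claim}
\begin{proof}
Let $Z_0=Z\setminus(C\cup P)$.

\medskip
{\bf Case 1.} $Z_0\ne\emptyset$.

By Claim \ref{disjoint}, $Z_0$ has no neighbor in $F$. Its neighbors outside $P$ therefore lie in $(S\setminus(F\cup P))\cup(Z\cap C)$, a set of size $|S\setminus P|-\tau$. If $Z$ missed $P$, we would have $|N(Z_0)|\le|S|$, contrary to (F2) and \eqref{bad}. So $Z$ meets $P$, and
\[
k-1\le g_i(Z_0)\le|S\setminus P|-\tau+\dim\widehat L_Z\le k-1-\sigma-\tau.
\]
Hence $\sigma=\tau=0$ and $Z_0$ is critical. Let $h$ be as in Claim \ref{sigma}. If $h\ge1$, then $a\notin L_{Z_0}$ and $N(Z_0)\cap P\subseteq\{q_{h-1},\dots,q_i\}$. Thus $h\le b(Z_0)$ in any case, and $b(Z_0)\le b$ by the choice of $F$.

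\medskip
{\bf Case 2.} $Z_0=\emptyset$.

Let $z\in Z$. By (F1), Definition \ref{adm}(ii) and \eqref{bad}, it has more than $|S|$ neighbors outside $T'$. So it has a neighbor $z'\in Z$. The neighbors of $z$ and of $z'$ outside $P\cup T'$ form disjoint subsets of $(S\setminus P)\cup(Z\cap C)$, and $|Z\cap C|\le|S\setminus P|-\tau$. Hence
\[
2k\le 2|S\setminus P|-\tau+\lambda(z)+\lambda(z').
\]
If $Z$ missed $P$, we would have $\lambda(z),\lambda(z')\le\dim L_Z+j$, contrary to \eqref{bad}. So $Z$ meets $P$. By \eqref{lam} and \eqref{bad}, the right side is at most $2k-2\sigma-\tau$. Therefore $\sigma=\tau=0$, and $\lambda(z)=\dim\widehat L_Z+1$ for every $z\in Z$. By Claim \ref{sigma} we may take $z=q_i$. Since $p(q_i)\le1$, this gives $a\in L_Z$, and so $h=0$.
\end{proof}

By Claims \ref{tau} and \ref{equal}, $C\subseteq Z$ and $|S\cap F|=|C|$. Every $u\in F$ has a redundant neighbor, so it is a source or has two neighbors on $Q$. In both cases $L_u\subseteq K$. Hence $\widehat L_F\subseteq K$. We next show that
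\begin{equation}\label{last}
j+\dim(L_Z\cap K)\ge\dim\widehat L_F.
\end{equation}

If $h=0$, then $K\subseteq L_Z$ and \eqref{last} is clear. Let $h\ge1$, so that $j=1$ and $b\ge1$. Choose $u\in F$ adjacent to $q_i$, and a neighbor $u'\in F$ of $u$. Then $u'$ has a neighbor in $P$, which is not adjacent to $u$. If $u$ were a source, then $i\le1$ because $Q$ is shortest. This would give $u'q_0\in E(H)$ and $a\in L_F$, and so $b=0$, which is false.

Thus $u$ is adjacent to $q_{i-2}$ and $q_i$, and $F$ has at least three neighbors in $P$. It follows that $h\le b\le i-1$, so $q_{i-1}\in Z$. By Claims \ref{path} and \ref{tau}, we have $L_{q_{i-1}}\subseteq K$ and $\dim L_{q_{i-1}}\ge\dim L_u=\dim\widehat L_F-1$. This proves \eqref{last}.

Combining \eqref{bad}, \eqref{last} and \eqref{crit}, we get
\[
k-1\ge|S|+\dim L_Z\ge|S\cap F|+j+\dim(L_Z\cap K)\ge|C|+\dim\widehat L_F=k-1.
\]
So $S\subseteq F\cup P$ and $L_Z\subseteq K$. Since $C\subseteq Z$ and $T'\subseteq F$, we obtain $N(Z\cup F)\subseteq P$. The path $q_i\cdots q_s$ starts in $Z$ and has no further vertex in $P$, so it stays in $Z\cup F$. Hence $L_{q_s}\subseteq L_Z+L_F\subseteq K$, although $q_s$ is an exit. This contradiction proves Lemma \ref{frame}, and with it Proposition \ref{main}.\hfill$\qed$

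\begin{thebibliography}{99}
\bibitem{Bondy} J.A. Bondy, U.S.R. Murty, Graph Theory, Graduate Texts in Mathematics 244, Springer, 2008.
\bibitem{Chartrand} G. Chartrand, A. Kaugars, D.R. Lick, Critically $n$-connected graphs, Proc. Amer. Math. Soc. 32 (1972), 63--68.
\bibitem{CFPR} H. Chu, S. Fujita, B. Park, H. Ryu, Connectivity keeping trees in triangle-free graphs, arXiv:2511.06622.
\bibitem{CJ} A.D.W. Clay, T. Jord\'an, Removable trees and matchings in $k$-connected and $k$-edge-connected graphs, arXiv:2608.03643.
\bibitem{Diwan} A.A. Diwan, N.P. Tholiya, Non-separating trees in connected graphs, Discrete Math. 309 (2009), 5235--5237.
\bibitem{Fujita} S. Fujita, Connectivity keeping paths containing prescribed vertices in highly connected triangle-free graphs, J. Combin. Theory Ser. B 174 (2025), 190--206.
\bibitem{FK} S. Fujita, K. Kawarabayashi, Connectivity keeping edges in graphs with large minimum degree, J. Combin. Theory Ser. B 98 (2008), 805--811.
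\bibitem{HongLiu} Y. Hong, Q. Liu, Mader's conjecture for graphs with small connectivity, J. Graph Theory 101 (2022), 379--388.
\bibitem{LLW} N. Linial, L. Lov\'asz, A. Wigderson, Rubber bands, convex embeddings and graph connectivity, Combinatorica 8 (1988), 91--102.
\bibitem{LYH} Q. Liu, K. Ying, Y. Hong, Highly connected triples and Mader's conjecture, J. Graph Theory 107 (2024), 478--484.
\bibitem{LTW} L. Luo, Y. Tian, L. Wu, Connectivity keeping paths in $k$-connected bipartite graphs, Discrete Math. 345 (2022), 112788.
\bibitem{MLZH1} M. Ma, Q. Liu, L. Zhang, Y. Hong, Connectivity keeping pendant extensions of paths in $k$-connected graphs and triangle-free graphs, arXiv:2609.23634.
\bibitem{MLZH2} M. Ma, Q. Liu, L. Zhang, Y. Hong, Connectivity keeping pendant extensions of paths in $k$-connected triangle-free graphs, arXiv:2610.20101.
\bibitem{Mader1} W. Mader, Connectivity keeping paths in $k$-connected graphs, J. Graph Theory 65 (2010), 61--69.
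\bibitem{Mader2} W. Mader, Connectivity keeping trees in $k$-connected graphs, J. Graph Theory 69 (2012), 324--329.
\bibitem{NI} H. Nagamochi, T. Ibaraki, A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph, Algorithmica 7 (1992), 583--596.
\bibitem{YT} Q. Yang, Y. Tian, Proof of a conjecture on connectivity keeping odd paths in $k$-connected bipartite graphs, arXiv:2209.08373.
\end{thebibliography}

\end{document}
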